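\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,norelsize]{algorithm2e}
\usepackage{hyperref}

\title{Beyond representing orthology relations by level-1 networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\newcommand{\F}{\mathcal F}

\begin{document}

\begin{abstract}
An orthology relation records, for small sets of genes, the type of
event that took place at their last common ancestor. Huber and Scholz
formalized such relations as symbolic 3-dissimilarities. They showed that
representability by a level-1 phylogenetic network can be decided in
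polynomial time and depends only on the subsets of at most five genes.
We extend both results to networks of every level $k$ and to symbolic
$d$-dissimilarities for every $d\geq 2$. Such a map has a level-$k$
representation if and only if its restrictions to at most $252\,dk(k+d)$
points have one, whatever the number of symbols. For $d=3$ the quadratic
dependence on $k$ is optimal. We also give an algorithm which, for $d=3$
and $n$ genes, finds a level-$k$ representation or shows that there is none
in time $O(n^3)+2^{O(k\log(k+1))}n$. For fixed $k$ this is linear in the size
of the input. Finding the smallest possible level is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Genes with a common origin may have been separated by a speciation, by a
duplication, or by some other event. Estimates of these event types can be
obtained from sequence data, and one would like to know which evolutionary
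histories are consistent with them. For tree-like histories the answer is
given by the symbolic ultrametrics of B\"ocker and Dress \cite{BD98}, whose
connection with orthology was worked out in \cite{HHHMSW13}. Noise and
reticulate evolution both produce data that fit no tree.

For this reason Huber and Scholz \cite{HS18} proposed representing an
orthology relation by a labelled phylogenetic network. Their input is a
symbolic 3-dissimilarity $\delta$, which assigns a symbol to each pair and
each triple in a set $X$. Their networks have level one, that is, their
cycles are disjoint. They characterized the representable maps by eight
properties and gave the polynomial-time algorithm \textsc{Network-Popping}.
They also showed that a map without a level-1 representation has a
restriction to at most five points without one. At the end of their paper
they asked about other classes of networks and about maps defined on larger
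subsets.

Later work on symbolic maps has mostly dealt with pairs. The maps on pairs
that come from galled trees were characterized, using modular decomposition,
in \cite{HeS22,HeS24} for two symbols and in \cite{LSH24} for any number of
symbols. Lindeberg et al.\ \cite{LSWH25} treated two symbols and networks
with one hybrid vertex, of unrestricted indegree, in each block. Every map on
pairs is represented by some network of large level \cite{LSH24}, and
three-way maps that come from trees were studied in \cite{HMS17}. We know of
no characterization, and of no polynomial-time algorithm, for any fixed level
$k\geq2$, even for pairs.

Here we provide both, for all $k$ and for maps defined on the subsets of size
at most $d$, for all $d\geq 2$. The level of a network is the largest number
of independent cycles in one of its bridgeless components. Our main result
(Theorem~\ref{thm:points}) states that
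\begin{quote}
\emph{a symbolic $d$-dissimilarity is level-$k$ representable if and only if
all its restrictions to at most $252\,dk(k+d)$ points are.}
\end{quote}
For $d=3$ and large $k$ we construct a map for which $k^2/1000$ points do not
suffice (Theorem~\ref{thm:lower}). Thus the five-point condition of
\cite{HS18} becomes a $\Theta(k^2)$-point condition at level $k$. We have not
optimized the constants, and for $k=1$, $d=3$ the constant of \cite{HS18} is
the better one.

We also introduce the algorithm \textsc{Chain-Cutting}. For fixed $d$ and
$n=|X|$, it finds a level-$k$ representation, if there is one, in time
$O(n^{\max(3,d)})+2^{O(k\log(k+1))}n$ (Theorem~\ref{thm:alg}). For $d\geq3$
and fixed $k$ this is the time needed to read the input. It is an improvement
already for $k=1$, as the auxiliary graph built by \textsc{Network-Popping}
can have of order $n^4$ edges. Unless $\mathrm P=\mathrm{NP}$, the dependence
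on $k$ cannot be made polynomial for $d=3$ (Theorem~\ref{thm:hard}).

Several of our tools have precedents. Building networks from modules is the
approach of \cite{HeS22,LSH24}, and Lemma~\ref{lem:grow} extends a theorem of
Ehrenfeucht and Rozenberg \cite{ER90} from pairs to larger sets. The
description of a network by its sides comes from \cite{vIK09}. Shortening
chains is a standard technique for the hybridization number of a set of
trees \cite{BS07}, and we follow van Iersel and Linz \cite{vIL13} in cutting
them to a length linear in $k$. Describing a minimal obstruction by several
of its one-point deletions goes back to Pouzet \cite{P72}. The difficulty in
our setting is that no trees are given, and that a map can have very
different representations. The key step is to define chains in terms of
$\delta$ alone and to show that a long chain leaves a trace in \emph{every}
representation of level $k$ (Proposition~\ref{prop:anchor}).

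Section~\ref{sec:prelim} fixes terminology. Modules are studied in
Section~\ref{sec:modules} and chains in Section~\ref{sec:chains}. The
algorithm is presented in Section~\ref{sec:alg} and the characterization in
Section~\ref{sec:char}. Section~\ref{sec:opt} contains the two lower bounds,
and Section~\ref{sec:concl} some open questions.

\section{Basic definitions and results}\label{sec:prelim}

Throughout, $X$ is a finite set of size $n\geq2$ and $M$ is a set of at least
two symbols. We assume $d\geq2$ and, unless stated otherwise, $k\geq1$. We
write $Y+x$ and $Y-x$ for $Y\cup\{x\}$ and $Y-\{x\}$.

\subsection{Networks and lowest common ancestors}
A \emph{network} $N$ on $X$ is a directed acyclic graph with a unique source,
its \emph{root}, whose sinks, or \emph{leaves}, are the elements of $X$. The
other vertices are \emph{interior}. We write $u\preceq v$ if there is a
directed path, possibly of length zero, from $v$ to $u$. Then $u$ is
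\emph{below} $v$, and $v$ is \emph{above} $u$ or an \emph{ancestor} of $u$.
The \emph{offspring set} $\F(v)$ is the set of leaves below $v$. If some
common ancestor of $Y\subseteq X$ is below all the others, we denote it by
$\lca(Y)$.

For a connected graph $G$ put $r(G)=|E(G)|-|V(G)|+1$. Thus
\begin{equation}\label{eq:r}
r(N)=\sum_{v\text{ not the root}}(\indeg v-1)
    =1-n+\sum_{v\text{ interior}}(\outdeg v-1).
\end{equation}
A \emph{cut arc} is an arc whose removal disconnects the underlying graph.
Its head $v$ has indegree one, and every path from the root to a vertex below
$v$ uses the arc. A \emph{blob} is a component with more than one vertex of
the graph obtained by deleting all cut arcs. It has a unique source, its
\emph{top}, which is the root or the head of a cut arc, and no other arc
enters it. We call $N$ a \emph{level-$k$ network} if $r(K)\leq k$ for every
blob $K$.

\subsection{Symbolic dissimilarities and labelled networks}
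A \emph{symbolic $d$-dissimilarity} $\delta$ on $X$ assigns a symbol
$\delta(Y)\in M$ to every $Y\subseteq X$ with $2\leq|Y|\leq d$. These bounds
on $|Y|$ are understood whenever we write $\delta(Y)$. We omit the dummy value
given to singletons in \cite{HS18}. The restriction of $\delta$ to the
subsets of $Z\subseteq X$ is denoted by $\delta|_Z$, and its restriction to
pairs by $\delta_2$. The elements of
\[
\Delta(x,y)=\{z\in X-\{x,y\}:\delta(z,x)\neq\delta(z,y)\}
\]
are said to \emph{distinguish} $x$ and $y$.

A \emph{representation} of $\delta$ is a network $N$ on $X$, with a labelling
$t$ of its interior vertices by symbols, such that $\lca(Y)$ exists and
$t(\lca(Y))=\delta(Y)$ whenever $2\leq|Y|\leq d$. We call $\delta$
\emph{level-$k$ representable} if $N$ can be chosen to be a level-$k$ network.
Level zero is settled by the following result. A labelled tree is
\emph{discriminating} if it has no vertex of outdegree one and adjacent
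interior vertices have distinct labels.

\begin{theorem}[\cite{BD98}]\label{thm:bd}
A symbolic 2-dissimilarity $\delta$ is represented by a tree if and only if no
three points carry three distinct symbols and no four points satisfy
\[
\delta(x,y)=\delta(y,z)=\delta(z,u)\neq\delta(z,x)=\delta(x,u)=\delta(u,y).
\]
In that case it is represented by a unique discriminating tree.
\end{theorem}

\subsection{Reduced networks and their sides}
We call a network \emph{reduced} if the following hold.
\begin{enumerate}
\item[(R1)] There are no parallel arcs, no vertex has both indegree and
outdegree one, and all leaves have indegree one.
\item[(R2)] Every interior vertex outside the blobs has outdegree two.
\item[(R3)] At least two cut arcs leave each blob, and at most one leaves each
of its vertices.
\end{enumerate}

\begin{lemma}\label{lem:reduced}
For $k\geq0$, every level-$k$ representable map has a reduced level-$k$
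representation.
\end{lemma}

\begin{proof}
Replace each leaf of indegree at least two by an arbitrarily labelled vertex
with that leaf as its only child. Then, for as long as possible, delete
repeated arcs, suppress vertices of outdegree one and indegree at most one,
and contract each blob that has only one outgoing cut arc into the head of
that arc. A removed vertex has the same offspring set as a vertex strictly
below it, so it is not a lowest common ancestor.

Finally, suppose that two cut arcs leave a vertex $v$ which lies in a blob or
has outdegree at least three. Move their tails to a new child $v'$ of $v$
with $t(v')=t(v)$. The only effect on lowest common ancestors is that some of
them move from $v$ to $v'$. Repeating this step gives a reduced network. None
of the steps increases the level.
\end{proof}

The blobs of a reduced level-1 network are disjoint cycles. Its hybrid
vertices have outdegree one, so their labels play no role. For $k=1$ and
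$d=3$ our notion of representability is therefore that of \cite{HS18}.

Let $K$ be a blob of a reduced network. For $v\in K$ let $X_v$ be the
offspring set of the head of the cut arc leaving $v$, and put $X_v=\emptyset$
if there is no such arc. These sets are disjoint, and their union is the
offspring set of the top of $K$. We call $v$ a \emph{side vertex} if it has
exactly one parent and one child in $K$, and a \emph{branch vertex}
otherwise. By (R1), $X_v\neq\emptyset$ for every side vertex. Suppressing the
side vertices of $K$ gives a multigraph, the \emph{generator} of $K$. Each of
its arcs corresponds to a possibly empty path of side vertices, called a
\emph{side}. A side vertex $p$ is a \emph{middle vertex} if it is neither
first nor last on its side. Its parent and its child on that side are denoted
by $p^-$ and $p^+$.

\begin{lemma}\label{lem:count}
A blob $K$ with $r(K)\leq k$ has at most $3k-1$ branch vertices and at most
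$4k-2$ sides. All but at most $11k-5$ of its vertices are middle vertices.
\end{lemma}

\begin{proof}
We take degrees within $K$, where no vertex has total degree one. At most $k$
vertices have indegree at least two, and these include all sinks. Since
$\sum_v(\outdeg v-1)\leq k-1$, at most $2k-1$ vertices have outdegree at least
two, and these include the top. So the generator has at most $3k-1$ vertices
and at most $(3k-1)+(k-1)$ arcs. Finally, $3k-1+2(4k-2)=11k-5$.
\end{proof}

\section{Modules and prime subsets}\label{sec:modules}

From now on $\delta$ is a symbolic $d$-dissimilarity on $X$. We call
$A\subseteq X$ a \emph{module} of $\delta$ if, for the sets $Y$ that meet both
$A$ and $X-A$, the symbol $\delta(Y)$ depends only on $Y-A$. In particular, a
module containing $x$ and $y$ contains $\Delta(x,y)$. In any representation,
the offspring set of the head of a cut arc is a module.

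A module $A$ is \emph{non-trivial} if $2\leq|A|<n$. We call $\delta$
\emph{prime} if $n\geq3$ and it has no non-trivial module, and we call
$P\subseteq X$ \emph{prime} if $\delta|_P$ is. For a module $A$ and a chosen
element $a\in A$, let $\delta/A$ be the restriction of $\delta$ to $(X-A)+a$.
Let $\pi$ be the map that sends $A$ to $a$ and fixes all other elements. Then
$\delta(Y)=\delta(\pi(Y))$ whenever $Y\not\subseteq A$.

\begin{lemma}\label{lem:modules}
Let $A$ be a non-empty module of $\delta$.
\begin{enumerate}
\item[(i)] For every $Z\subseteq X$, the set $A\cap Z$ is a module of $\delta|_Z$.
\item[(ii)] If a module $A'$ meets $A$, then $A\cup A'$ is a module.
\item[(iii)] Modules of $\delta|_A$, and preimages under $\pi$ of modules of
$\delta/A$, are modules of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), fix $c\in A\cap A'$ and let $Y$ meet
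$A\cup A'$ and its complement. Replace $Y\cap A$, if it is non-empty, by $c$,
and then replace the part in $A'$ by $c$. This gives
$\delta(Y)=\delta((Y-(A\cup A'))+c)$.

For (iii), let $D$ be the set in question and let $Y$ meet $D$ and $X-D$.
Suppose $D$ is a module of $\delta|_A$. The set $Y-D$ determines whether
$Y\subseteq A$. If so, it determines $\delta(Y)$ by assumption. If not, it
determines $Y-A$ and hence $\delta(Y)$. If instead $D=\pi^{-1}(D')$, then
$Y\not\subseteq A$, and $\delta(Y)=\delta(\pi(Y))$ depends only on
$\pi(Y)-D'=\pi(Y-D)$.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $k\geq0$. Every restriction $\delta|_Z$ of a level-$k$ representable map
is level-$k$ representable. If $A$ is a non-trivial module, then $\delta$ is
level-$k$ representable if and only if $\delta|_A$ and $\delta/A$ are.
\end{lemma}

\begin{proof}
To represent $\delta|_Z$, keep only the vertices with an offspring in $Z$.
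Given reduced representations of $\delta/A$ and $\delta|_A$, identify the leaf
$a$ of the first with the root of the second. The result represents $\delta$,
and its blobs are those of the two given networks.
\end{proof}

We next show that a prime map can be built up through prime restrictions in
small steps. For $d=2$ this is the result of \cite{ER90} mentioned above.

\begin{lemma}\label{lem:grow}
Suppose that $\delta$ is prime.
\begin{enumerate}
\item[(i)] There is a prime subset of size at most $\max(4,d)$.
\item[(ii)] Every prime $P\subsetneq X$ is contained in a prime set $P'$ with
$1\leq|P'-P|\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two configurations excluded in Theorem~\ref{thm:bd} are prime for
$\delta_2$, and hence for $\delta$. So we may assume that a reduced labelled
tree represents $\delta_2$. It does not represent $\delta$, since two leaves
with the same parent would form a module. Hence $\delta(Y)\neq t(\lca(Y))$
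for some $Y$. By the uniqueness in Theorem~\ref{thm:bd}, labelled trees that
agree on pairs agree on all sets. Therefore no tree represents $\delta|_Y$.
By Lemma~\ref{lem:subst} and induction, a map without prime subsets is
represented by a tree. So $Y$ has a prime subset.

(ii) Assume that there is no such $P'$. For $x\notin P$, the map
$\delta|_{P+x}$ has a non-trivial module. As $P$ is prime, this module is $P$,
or $\{p,x\}$ for some $p\in P$. Only one of these sets is a module. Indeed, if
$\{p,x\}$ and $\{q,x\}$ both were, then $\{p,q\}$ would be a module of
$\delta|_P$. If $P$ and $\{p,x\}$ both were, then
$\delta(W+p)=\delta(W+x)=\delta(p,x)$ for all non-empty $W\subseteq P-p$ with
$|W|<d$, and $P-p$ would be a module of $\delta|_P$. We say that $x$ has
\emph{type} $\infty$ or $p$, accordingly, and we give each $p\in P$ the type
$p$. Let $E_p$ be the set of elements of type $p$, and put
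$E=\bigcup_{p\in P}E_p$.

We claim that if $P\subseteq Z\subseteq X$ and $|Z-P|\leq d$, then $E\cap Z$
and all sets $E_p\cap Z$ are modules of $\delta|_Z$. We use induction on
$|Z|$, the case $Z=P$ being clear. If $Z\neq P$, then $\delta|_Z$ has a
non-trivial module $A$. If $P\subseteq A$, all elements of $Z-A$ have type
$\infty$, and we apply the induction hypothesis to $A$. Otherwise
$|A\cap P|\leq1$, and all elements of $A$ have the same type. We then choose
$a\in A$, in $P$ if possible, and apply the induction hypothesis to $(Z-A)+a$.
In both cases Lemma~\ref{lem:modules}(iii) gives the claim.

Let $D$ be $E$ or one of the sets $E_p$, and fix $q\in D\cap P$. If $Y$ meets
$D$ and $X-D$, the claim for $Z=P\cup Y$ gives $\delta(Y)=\delta((Y-D)+q)$. So
$D$ is a module of $\delta$. As $\delta$ is prime, $E_p=\{p\}$ for all $p$ and
$E=X$. Hence $P=X$, a contradiction.
\end{proof}

\section{$\delta$-chains and their anchors}\label{sec:chains}

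The next definition describes the leaves along a side without referring to a
network. A sequence $C=(x_1,\ldots,x_m)$ of $m\geq2$ distinct elements, which
we also regard as a set, is a \emph{$\delta$-chain} if there are a set
$B\subseteq X-C$ and symbols $t_1,\ldots,t_m$, with $t_i\neq t_{i+1}$ for all
$i<m$, such that the following hold for all $Y$ that meet $C$.
\begin{enumerate}
\item[(C1)] If $Y\subseteq C\cup B$, then $\delta(Y)=t_i$, where $i$ is least
with $x_i\in Y$.
\item[(C2)] If $Y\not\subseteq C\cup B$, then $\delta(Y)=\delta((Y-C)+x_1)$.
\end{enumerate}
We call $B$ the \emph{base} of $C$. It is determined by $C$, as
$B=\Delta(x_1,x_2)-C$. Three consequences of the definition will be used
without comment. An interval $(x_i,\ldots,x_j)$ with $i<j$ is a
$\delta$-chain with base $B\cup\{x_{j+1},\ldots,x_m\}$. If $C\subseteq Z$,
then $C$ is a $\delta|_Z$-chain with base $B\cap Z$. Every $\delta$-chain is a
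$\delta_2$-chain.

\begin{lemma}\label{lem:side}
Let $p_1,\ldots,p_m$, $m\geq2$, be consecutive vertices of a side in a reduced
representation of $\delta$. Suppose that $Z\subseteq X$ meets each $X_{p_i}$
in a single element $x_i$. If $t(p_i)=t(p_{i+1})$, then $\{x_i,x_{i+1}\}$ is a
module of $\delta|_Z$. If there is no such $i$, then $C=(x_1,\ldots,x_m)$ is a
$\delta|_Z$-chain with symbols $t(p_i)$ and base $(\F(p_1)\cap Z)-C$.
\end{lemma}

\begin{proof}
Let $Y\subseteq Z$ meet $C$, and let $i$ be least with $x_i\in Y$. Every common
ancestor of $Y$ is above $p_i$. If $Y\subseteq\F(p_1)$, then
$Y\subseteq\F(p_i)$ and so $\lca(Y)=p_i$. Otherwise the common ancestors of
$Y$ are the vertices strictly above $p_1$ that are common ancestors of $Y-C$.
So $\lca(Y)$ depends only on $Y-C$. This proves the second statement. The same
argument for the path $p_i,p_{i+1}$ proves the first.
\end{proof}

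Away from the ends of a chain, the next element is determined by $\delta_2$.

\begin{lemma}\label{lem:next}
If $(x_1,\ldots,x_m)$ and $(u,x_i,v)$ are $\delta_2$-chains and
$2\leq i\leq m-3$, then $v=x_{i+1}$.
\end{lemma}

\begin{proof}
Put $y=x_i$. Let the first chain have symbols $t_1,\ldots,t_m$ and base $B$,
and let the second have symbols $\alpha,\beta,\gamma$. Then
$\delta(u,y)=\delta(u,v)=\alpha\neq\beta=\delta(y,v)$. For every other element
$z$, the triple $(\delta(z,u),\delta(z,y),\delta(z,v))$ is constant or equal
to $(\alpha,\beta,\gamma)$. In particular,
\begin{equation}\label{eq:beta}
\delta(z,v)=\beta\ \text{ implies }\ \delta(z,y)=\beta
\qquad\text{for all } z\notin\{y,v\}.
\end{equation}

Put $L=B\cup\{x_{i+1},\ldots,x_m\}$. If $v\notin L$, then
$\delta(z,v)=\delta(y,v)=\beta$ for $z\in\{x_{i-1},x_{i+1}\}-v$. By
\eqref{eq:beta} we get $t_i=\beta$. We also get $t_{i-1}=\beta$, by
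\eqref{eq:beta} or because $v=x_{i-1}$. This is impossible. So $v\in L$ and
$\beta=t_i$. Since $\delta(u,y)\neq t_i$, we have $u\notin L$.

Each $z\in\{x_{i+1},x_{i+2},x_{i+3}\}-v$ therefore satisfies
$\delta(z,u)=\alpha$ and $\delta(z,y)=\beta$, and hence $\delta(z,v)=\gamma$.
Assume $v\neq x_{i+1}$. Taking $z=x_{i+1}$ gives $\gamma=t_{i+1}$. Taking
$z=x_{i+2}$, or $z=x_{i+3}$ if $v=x_{i+2}$, gives $\gamma=t_{i+2}$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:chainmod}
Let $C=(x_1,\ldots,x_m)$ be a $\delta$-chain with base $B$, and let $A$ be a
module.
\begin{enumerate}
\item[(i)] If $|A\cap C|\geq2$, then $A\cap C=\{x_j,\ldots,x_m\}$ for some
$j$. If moreover $j\geq3$, then $A-C=B$.
\item[(ii)] If $A\cap C=\{x_i\}$ with $1<i<m$, then $A=\{x_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $j$ be least with $x_j\in A$. The element $x_{j+1}$ distinguishes
$x_j$ from each $x_l$ with $l>j+1$, so $x_{j+1}\in A$. Hence $A$ contains
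$\Delta(x_j,x_{j+1})=B\cup\{x_{j+2},\ldots,x_m\}$. If $j\geq3$, every
$z\in A-C$ satisfies $\delta(z,x_1)=t_1\neq t_2=\delta(z,x_2)$, and so lies
in $B$.

(ii) An element $z\in A-x_i$ would satisfy
$\delta(z,x_{i-1})=t_{i-1}\neq t_i=\delta(z,x_{i+1})$. It would then lie in
$B$, which gives $\delta(z,x_{i+1})=t_{i+1}\neq t_i$.
\end{proof}

A chain need not lie along a side of a given representation. For long chains,
however, the following weaker property holds. An \emph{anchor} for a
$\delta$-chain $C$ with base $B$ is a pair $(v,x)$, where $v$ is an interior
vertex of indegree one and $x\in C$, such that $\F(v)-C=B$ and every path from
the root to $x$ passes through $v$. In that case every ancestor of $x$ is
above or below $v$.

\begin{proposition}\label{prop:anchor}
In a reduced level-$k$ representation of $\delta$, every $\delta$-chain
$C=(x_1,\ldots,x_m)$ with $m\geq11k$ has an anchor.
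\end{proposition}

\begin{proof}
Among the root and the heads of cut arcs, let $w$ be a lowest vertex above
both $x_{m-1}$ and $x_m$. Then $\F(w)$ is a module, so
$\F(w)\cap C=\{x_j,\ldots,x_m\}$ for some $j$. If $j\geq3$, then $(w,x_m)$ is
an anchor by Lemma~\ref{lem:chainmod}(i).

Suppose $j\leq2$. By the choice of $w$ and Lemma~\ref{lem:chainmod}(i), a cut
arc whose tail is below $w$ leads to at most one element of $C$. Since
$m-1>2$, Property (R2) shows that $w$ is the top of a blob $K$. By
Lemma~\ref{lem:chainmod}(ii), for each $i$ with $2\leq i\leq m-3$ there is a
vertex $p\in K$ with $X_p=\{x_i\}$. There are $m-4>11k-5$ such indices. By
Lemma~\ref{lem:count} we can choose $i$ so that $p$ is a middle vertex.

Choose $u\in X_{p^-}$ and $v\in X_{p^+}$, each in $C$ if possible. Then
$Z=C\cup\{u,v\}$ meets each of $X_{p^-}$, $X_p$ and $X_{p^+}$ exactly once. By
Lemma~\ref{lem:chainmod}, neither $\{u,x_i\}$ nor $\{x_i,v\}$ is a module of
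$\delta|_Z$. So, by Lemma~\ref{lem:side}, $t(p^-)\neq t(p)\neq t(p^+)$ and
$(u,x_i,v)$ is a $\delta|_Z$-chain. Lemma~\ref{lem:next} gives $v=x_{i+1}$,
and Lemma~\ref{lem:chainmod}(ii) then gives $X_{p^+}=\{x_{i+1}\}$.

Now apply Lemma~\ref{lem:side} to $p,p^+$ and the whole of $X$. It shows that
the base of the $\delta$-chain $(x_i,x_{i+1})$ is $\F(p)-\{x_i,x_{i+1}\}$.
This base is also $B\cup\{x_{i+2},\ldots,x_m\}$, where $B$ is the base of $C$.
Hence $\F(p)-C=B$, and $(p,x_i)$ is an anchor.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $C=(x_1,\ldots,x_m)$ be a $\delta$-chain with $m>11k$, and put
$X'=X-\{x_{11k+1},\ldots,x_m\}$. Then $\delta$ is level-$k$ representable if
and only if $\delta|_{X'}$ is.
\end{proposition}

\begin{proof}
One direction is part of Lemma~\ref{lem:subst}. For the other, let $N$ be a
reduced level-$k$ representation of $\delta|_{X'}$, and let $C$ have base $B$
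and symbols $t_i$. The $\delta|_{X'}$-chain $(x_1,\ldots,x_{11k})$ also has
base $B$. Let $(v,x)$ be an anchor for it in $N$.

Subdivide the arc entering $v$ by vertices $q_1,\ldots,q_m$, from top to
bottom, and put $t(q_i)=t_i$. Delete the old leaves that lie in $C$, and
attach $x_i$ as a leaf to $q_i$ for all $i$. Finally, delete all vertices that
have no element of $X$ below them. The result is a level-$k$ network $N'$ on
$X$, in which the remaining old vertices are ordered as before. We check that
it represents $\delta$.

If $Y\cap C=\emptyset$, then $Y$ acquires the $q_i$ as common ancestors only
if $v$ is already one. So $\lca(Y)$ is unchanged. If $Y$ meets $C$ and
$Y\subseteq C\cup B$, then $\lca(Y)=q_i$ for the least $i$ with $x_i\in Y$, as
(C1) requires. In the remaining case, $Y$ meets $C$ and $W=Y-C$ is not
contained in $B$. The common ancestors of $Y$ in $N'$ are then the old
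vertices that are strictly above $v$ and are common ancestors of $W$. As
$(v,x)$ is an anchor, these are exactly the common ancestors of $W+x$ in $N$.
So $\lca(Y)$ exists in $N'$, and its label is $\delta(W+x)=\delta(Y)$ by (C2).
\end{proof}

We close this section by locating prime subsets in a representation.

\begin{lemma}\label{lem:prime}
Let $N$ be a reduced level-$k$ representation of $\delta$ and let
$P\subseteq X$ be prime. Then there is a blob $K$ such that the sets $X_v$,
$v\in K$, cover $P$ and each contains at most one element of $P$. If $P=X$,
then $K$ contains all interior vertices, $r(N)\leq k$, and the leaves along
each side with at least two vertices form a $\delta$-chain.
\end{lemma}

\begin{proof}
Among the root and the heads of cut arcs, let $w$ be a lowest vertex with
$P\subseteq\F(w)$. A cut arc whose tail is below $w$ leads to a module that
does not contain $P$, and hence to at most one element of $P$. As $|P|\geq3$,
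the vertex $w$ is the top of a blob with the required property.

By (R2) and (R3), the root and the heads of the cut arcs have pairwise
distinct offspring sets. So if $P=X$, then $w$ is the root and every cut arc
ends in a leaf. The last assertion follows from Lemma~\ref{lem:side}.
\end{proof}

Suppose that $\delta$ is prime and that $x_1,\ldots,x_m$ are the leaves along
a side of such a network $N$. For $2\leq i\leq m-3$ we call $x_i$ a
\emph{deep} leaf of $N$, with \emph{successor} $\sigma(x_i)=x_{i+1}$. By
Lemma~\ref{lem:count}, the number of leaves that are not deep is at most
\begin{equation}\label{eq:deep}
3k-1+4(4k-2)=19k-9.
\end{equation}

\section{Constructing level-$k$ representations: The algorithm
\textsc{Chain-Cutting}}\label{sec:alg}

In this section $d$ is fixed, implied constants depend only on $d$, and
$d^*=\max(3,d)$. We assume that $\delta$ is given as a table with entries in
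$\{1,\ldots,n^d\}$ that can be accessed in constant time. The algorithm has
three subroutines. The first, \textsc{Split}, reduces the problem to prime
maps. It encodes $\delta$ as a homogeneous relation in the sense of
\cite{BHLM09} and uses the partition refinement technique for such relations.

\begin{lemma}[\textsc{Split}]\label{lem:split}
By repeatedly replacing a map $\delta'$ with $\delta'|_A$ and $\delta'/A$, for
a non-trivial module $A$, we can decompose $\delta$ in time $O(n^{d^*})$ into
pieces that are prime or have two points. Their sizes add up to less than $2n$.
\end{lemma}

\begin{proof}
For $w\neq a$, let $R(w,a)$ be the vector of symbols $\delta(U\cup\{w,a\})$,
where $U$ ranges over all subsets of $X$ of size at most $d-2$. A set $A$ is a
module if and only if $R(w,\cdot)$ is constant on $A$ for every $w\notin A$.
Necessity is clear. For sufficiency, note that if $w\in Y-A$, then the
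elements of $Y\cap A$ can be replaced one at a time by a fixed element of $A$
without changing $\delta(Y)$. By radix sort we find, in total time $O(n^d)$,
numbers $c(w,a)\leq n$ such that $c(w,a)=c(w,b)$ exactly if $R(w,a)=R(w,b)$.

The table $c$ remains valid for the pieces. For $\delta/A$ this holds because
$U$ may be replaced by $\pi(U)$. For $\delta|_A$ it holds because, for
$w,a,b\in A$, the entries of $R(w,a)$ and $R(w,b)$ with $U\not\subseteq A$
agree anyway.

Given $c$, we can find a non-trivial module, if there is one, in time
$O(n^2)$. Fix two elements $a,b$. To find the smallest module containing both,
start with $\{a,b\}$ and, for each element $y$ obtained, add all $w$ with
$c(w,y)\neq c(w,a)$. To find the maximal modules avoiding $a$, start with the
partition $\{\{a\},X-a\}$ and keep splitting parts $Q$ according to
$c(w,\cdot)$ for $w\notin Q$. Each entry $c(w,y)$ has to be used only once,
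after $w$ and $y$ have been separated. Do the same for $b$. Every module
contains both $a$ and $b$ or avoids one of them, so these three computations
suffice.

A replacement preserves the sum, over all pieces, of the size minus one. So
there are fewer than $n$ replacements, and the bounds follow.
\end{proof}

For $y\in X$ put $s(y)=v$ if $v$ is the only element such that $(u,y,v)$ is a
$\delta_2$-chain for some $u$. Otherwise leave $s(y)$ undefined. If $\delta$
is prime, then Lemmas~\ref{lem:next} and~\ref{lem:prime} show that
$s(y)=\sigma(y)$ for every deep leaf $y$ of every reduced representation.

The map $s$ can be computed in time $O(n^3)$. Indeed, $(u,y,v)$ is a
$\delta_2$-chain if and only if $(u,y)$ and $(y,v)$ are $\delta_2$-chains and
$\Delta(u,y)=\Delta(y,v)+v$. Each pair can be tested in time $O(n)$. After a
radix sort of the $O(n^2)$ sets $\Delta(u,y)$ and $\Delta(y,v)+v$, each triple
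takes constant time.

\begin{lemma}[\textsc{Find-Chains}]\label{lem:find}
For prime $\delta$ we can compute, in time $O(n^{d^*})$, a partition of $X$
into $\delta$-chains and singletons which has at most $38k$ parts if $\delta$
is level-$k$ representable.
\end{lemma}

\begin{proof}
Form the directed graph on $X$ with the arcs $(y,s(y))$. Delete all arcs that
enter a vertex of indegree at least two, and then one arc from each remaining
cycle. This leaves disjoint paths. Scan each path, extending the current part
for as long as it is a $\delta$-chain and starting a new part otherwise.

When a chain is extended by an element $v$, that element moves from the base
to the chain, and (C1) and (C2) are unchanged for sets that avoid $v$. So an
extension can be tested in time $O(n^{d-1})$, as can an initial pair. Since
intervals of chains are chains, this greedy procedure cuts the paths into the
least possible number of chains and singletons.

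Now fix a reduced level-$k$ representation, and call an arc \emph{true} if its
tail is a deep leaf. By \eqref{eq:deep}, the true arcs partition $X$ into at
most $19k$ chains and singletons, and at most $19k$ arcs are not true. True
arcs have distinct heads and form no cycle. So each deleted true arc can be
charged to an arc that is not true and has the same head or lies on the same
cycle, and no arc is charged twice. The paths can therefore be cut into at
most $38k$ chains and singletons.
\end{proof}

\begin{lemma}[\textsc{Build-Blob}]\label{lem:build}
If $\delta$ is prime and $n\leq418k^2$, then we can find a level-$k$
representation, or decide that there is none, in time $2^{O(k\log(k+1))}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prime}, the network of a reduced representation is
determined by its generator, the leaves attached to the branch vertices, and
the sequence of leaves along each side. Such a sequence is determined by its
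length, its first two and last two elements, and the map $s$. By
Lemma~\ref{lem:count}, this gives $2^{O(k\log(k+1))}$ candidates. For each we
check, in time polynomial in $k$, that it is a level-$k$ network on $X$, that
the required lowest common ancestors exist, and that sets with the same lowest
common ancestor have the same symbol.
\end{proof}

\begin{algorithm}
\caption{\textsc{Chain-Cutting}}
\KwIn{A symbolic $d$-dissimilarity $\delta$ on $X$ and an integer $k\geq1$.}
\KwOut{A level-$k$ representation of $\delta$, or ``none exists''.}
\BlankLine
Apply \textsc{Split} to $\delta$\;
\For{each prime piece $\delta'$}{
Apply \textsc{Find-Chains} to $\delta'$. If there are more than $38k$ parts,
return ``none exists''\;
Keep only the first $11k$ elements of each longer chain, and apply
\textsc{Split} to the resulting restriction of $\delta'$\;
Apply \textsc{Build-Blob} to each new prime piece. If it fails, return
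``none exists''\;
Combine the results as in Lemma~\ref{lem:subst}, and restore the chains as in
Proposition~\ref{prop:cut}\;
}
Combine the representations of all pieces as in Lemma~\ref{lem:subst}, and
return the result\;
\end{algorithm}

Pieces with two points are represented by a tree with two leaves.

\begin{theorem}\label{thm:alg}
Algorithm \textsc{Chain-Cutting} returns a level-$k$ representation of
$\delta$ if and only if one exists. It runs in time
$O(n^{\max(3,d)})+2^{O(k\log(k+1))}n$.
\end{theorem}

\begin{proof}
The chains found in line 3 are disjoint, so each remains a chain when the
others are shortened. Proposition~\ref{prop:cut} can thus be applied to them
one after another. At most $38k\cdot11k=418k^2$ points remain. Correctness now
follows from Lemmas~\ref{lem:subst}, \ref{lem:find} and~\ref{lem:build}.

For a piece with $n'$ points, lines 3 to 5 take time
$O(n'^{\,d^*})+2^{O(k\log(k+1))}$. Line 6 restores at most $\min(38k,n')$
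chains, in networks of size $O(n')+k^{O(1)}$. Reducing such a network, finding
an anchor as in the proof of Proposition~\ref{prop:anchor}, and inserting a
chain take at most quadratic time. So line 6 obeys the same bound. It remains
to sum over the pieces, using Lemma~\ref{lem:split}.
\end{proof}

\section{Characterizing level-$k$ representable symbolic
$d$-dissimilarities}\label{sec:char}

By Proposition~\ref{prop:cut}, a minimal non-representable map has no long
chain. We now show that a large one would have to contain such a chain. The
chain is found as a common part of the representations of $d$ one-point
deletions.

\begin{theorem}\label{thm:points}
Let $k\geq1$ and $d\geq2$. A symbolic $d$-dissimilarity $\delta$ on $X$ is
level-$k$ representable if and only if $\delta|_Z$ is level-$k$ representable
for every $Z\subseteq X$ with $2\leq|Z|\leq252\,dk(k+d)$.
\end{theorem}

\begin{proof}
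Necessity follows from Lemma~\ref{lem:subst}. For sufficiency, suppose that
$\delta$ is not level-$k$ representable but that all its proper restrictions
are. We have to show that $n\leq252\,dk(k+d)$, and we may assume that
$n\geq d+\max(4,d)$.

By Lemma~\ref{lem:subst}, $\delta$ is prime. By Lemma~\ref{lem:grow}, there is
an increasing sequence of prime sets which starts with a set of size at most
$\max(4,d)$, grows by at most $d$ elements at each step, and ends with $X$.
Let $P$ be its last member that omits at least $d$ elements, and put $S=X-P$.
Then $d\leq|S|\leq2d-1$. Fix $S_0\subseteq S$ with $|S_0|=d$. Choose reduced
level-$k$ representations $N$ of $\delta|_P$ and $N_a$ of $\delta|_{X-a}$, for
each $a\in S_0$. Deep leaves and the map $\sigma$ will refer to $N$.

For $a\in S_0$, let $K_a$ be the blob of $N_a$ given for $P$ by
Lemma~\ref{lem:prime}. Each $y\in P$ lies in $X_p$ for one vertex $p\in K_a$,
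and distinct elements give distinct vertices. Call $y$ \emph{$a$-regular} if
$p$ is a middle vertex and none of $X_{p^-}$, $X_p$, $X_{p^+}$ meets $S$. By
Lemma~\ref{lem:count}, at most $11k-5+3(|S|-1)\leq11k+6d-11$ elements of $P$
are not $a$-regular.

If $y$ is $a$-regular, these three sets are singletons $\{u\}$, $\{y\}$,
$\{v\}$ contained in $P$. As $P$ is prime, Lemma~\ref{lem:side} shows that
$t(p^-)\neq t(p)\neq t(p^+)$ and that $(u,y,v)$ is a $\delta|_P$-chain. If $y$
is also deep, then Lemma~\ref{lem:next} gives
\begin{equation}\label{eq:agree}
X_p=\{y\},\qquad X_{p^+}=\{\sigma(y)\},\qquad
t(p)=\delta(y,\sigma(y))\neq t(p^+).
\end{equation}

Call $y\in P$ \emph{good} if it is deep and $a$-regular for all $a\in S_0$. By
\eqref{eq:deep}, the number $b$ of elements of $P$ that are not good satisfies
\[
b\leq19k-9+d(11k+6d-11)\leq21dk+6d^2-11d.
\]
The good elements split into maximal sequences $C=(y_1,\ldots,y_m)$ with
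$y_{i+1}=\sigma(y_i)$. There are at most $b$ such sequences, since
$\sigma(y_m)$ is not good and $\sigma$ is injective.

We claim that each such $C$ with $m\geq2$ is a $\delta$-chain. Put
$t_i=\delta(y_i,\sigma(y_i))$ and $B=\Delta(y_1,y_2)-C$, where $\Delta$ is
taken in $X$. Let $a\in S_0$. By \eqref{eq:agree}, the elements of $C$ are
attached to consecutive vertices of a side of $N_a$, with labels
$t_1,\ldots,t_m$. By Lemma~\ref{lem:side}, $C$ is a $\delta|_{X-a}$-chain with
these symbols, and its base must be $B-a$. Now let $Y$ meet $C$, with
$|Y|\leq d$. Then $Y$ has at most $d-1$ elements in $S_0$, so it avoids some
$a\in S_0$. So does $(Y-C)+y_1$. Hence (C1) and (C2) hold for $Y$, which
proves the claim.

By Proposition~\ref{prop:cut} and the minimality of $\delta$, each of these
sequences has length at most $11k$. Therefore
\[
n\leq(11k+1)b+2d-1\leq12k(21dk+6d^2)\leq252\,dk(k+d).\qedhere
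\]
\end{proof}

\section{Lower bounds}\label{sec:opt}

In this section $d=3$. We construct networks from set systems, as in
\cite{LSH24}. Let $\mathcal D$ be a family of non-empty subsets of $X$ that
contains $X$ and all singletons and is closed under non-empty intersections.
Its Hasse diagram is a network on $X$, in which $\lca(Y)$ is the smallest
member of $\mathcal D$ containing $Y$.

\subsection{Quadratically many points are needed}
The following map contains a row of linked chains, whose number and lengths
are proportional to $k$. Together they force a large level, but the row breaks
as soon as one of its inner chains becomes short.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there is a symbolic 3-dissimilarity that is
not level-$k$ representable, although all its restrictions to at most
$k^2/1000$ points are.
\end{theorem}

\begin{proof}
Put $g=\lceil k/15\rceil+1$, $h=7g+1$, $q=\lfloor k/31\rfloor$ and $m=11k$.
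Let $X$ consist of elements $z_0,\ldots,z_g$, $u_1,\ldots,u_h$ and
$a_1,\ldots,a_{q-1}$, and of disjoint sequences $C_0,\ldots,C_q$ of length
$m$. Let $A_0$ and $A_q$ be the sets of the $u_l$ with odd and even index,
respectively, and put $A_j=\{a_j\}$ for $0<j<q$. Define
\begin{gather*}
B_0=\{u_1\},\qquad B_j=A_{j-1}\cup A_j\quad(1\leq j\leq q),\qquad
V=\bigcup_{j=1}^q(B_j\cup C_j),\\
Z_i=\{z_1,\ldots,z_i\},\qquad U_l=\{u_l,u_{l-2},u_{l-4},\ldots\},\qquad
W_l=C_0\cup\{u_1,\ldots,u_l\},
\end{gather*}
where $Z_0=\emptyset$. Call a set \emph{marked} if it has at least two
elements and is of the form $Z_i$, $Z_i+z_0$, $U_l$, $W_l$ or $B_j\cup C'$,
where $C'$ is a possibly empty final segment of $C_j$. Note that
$W_1=B_0\cup C_0$. The intersection of two marked sets is marked or has at
most one element. The number of marked sets is $\mu=2g+2h-4+q+(q+1)m$, and
$n=g+h+q+(q+1)m$. Hence
\begin{equation}\label{eq:mu}
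1-n+\mu=8g-2.
\end{equation}

Give each marked set a symbol of its own, and let $0,\tau_1,\ldots,\tau_g$ be
further symbols. If $Y$ lies in a marked set, let $\delta(Y)$ be the symbol of
the smallest such set. Put $\delta(z_0,z_i,x)=\tau_i$ for $i\geq1$ and
$x\in V$, and put $\delta(Y)=0$ in all other cases. The symbol of every marked
set occurs on some pair. For $l\geq2$, that of $W_l$ occurs on
$\{u_{l-1},u_l\}$ and on $\{c,u_l\}$ for all $c\in C_0$. Each $C_j$ is a
$\delta$-chain with base $B_j$. Here (C2) holds because a marked set that
meets $C_j$ either lies in $B_j\cup C_j$ or contains $C_j$, and $V$ contains
$C_j$ or is disjoint from it.

\smallskip
\emph{Step 1: $\delta$ is prime.} Let $A$ be a module with $|A|\geq2$. Say
that $c$ \emph{owns} a symbol if every set carrying that symbol contains $c$.
If $c\in A$, then all such sets $Y$ lie in $A$, since otherwise we could
replace $Y\cap A$ by an element of $A-c$. Both $z_0$ and $z_i$ own $\tau_i$.
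For $l\geq2$, the element $u_l$ owns the symbol of $W_l$. The first element of
$C'$ owns the symbol of $B_j\cup C'$. In particular, if $A$ meets $C_j$, then
$B_j\subseteq A$.

If $A$ contains some $z_i$, then it contains $z_0$, hence all the $z_i$ and
$V$, and hence $C_0$. So $A=X$. Assume instead that $A$ contains no $z_i$.
Then $\delta(z_0,z_1,\cdot)$ is constant on $A$, so $A\subseteq C_0$ or
$A\subseteq V$. The first is impossible, as it would give $u_1\in A$. So
$A\subseteq V$, and $A$ contains no $u_l$ with $l\geq2$.

If $A$ meets some $C_j$, take $j$ maximal. Then $B_j\subseteq A$, so $j<q$,
and the elements of $C_{j+1}$ distinguish $a_j$ from the elements of $C_j$.
This contradicts the choice of $j$. So
$A\subseteq\{u_1,a_1,\ldots,a_{q-1}\}$. Take $j$ maximal with $a_j\in A$. The
elements of $C_{j+1}$ distinguish $a_j$ from the rest of $A$, which is again a
contradiction.

\smallskip
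\emph{Step 2: $\delta$ is not level-$k$ representable.} Assume that $N$ is a
reduced level-$k$ representation. Then $r(N)\leq k$ by Lemma~\ref{lem:prime}.
Call $\outdeg v-1$ the \emph{weight} of an interior vertex $v$. We show that
the total weight is at least $\mu+7g$. By \eqref{eq:r} and \eqref{eq:mu}, this
gives the contradiction $r(N)\geq15g-2>k$.

Every lowest common ancestor of a pair has weight at least one. So the
vertices labelled by symbols of marked sets have total weight at least $\mu$.
By Proposition~\ref{prop:anchor}, each $C_j$ has an anchor. Let $b_j\in C_j$
be its leaf. Then
\begin{equation}\label{eq:force}
\text{every common ancestor of $b_j$ and $z_0$ is above all elements of $B_j$.}
\end{equation}

Suppose that $b_0\not\preceq\lca(u_{l-1},u_l)$ for all $l\geq2$. Then
$\lca(u_{l-1},u_l)$ and $\lca(b_0,u_l)$ are distinct vertices labelled by the
symbol of $W_l$. The total weight is then at least $\mu+h-1=\mu+7g$. So we may
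assume that every common ancestor of $u_1,\ldots,u_h$ is above $b_0$.

Put $V^*=A_0\cup\dots\cup A_q\cup\{b_1,\ldots,b_q\}$. For $1\leq i\leq g$ and
$x\in V^*+b_0$ define
\[
v_i(x)=\lca(z_0,z_i,x),\qquad w_i(x)=\lca(z_i,x),\qquad
T_i=\{v_i(y):y\in V^*\}.
\]
Let $x\in V^*$. The vertex $v_i(x)$ has label $\tau_i$, so the lowest common
ancestors of the three pairs in $\{z_0,z_i,x\}$ are strictly below it. No
child of $v_i(x)$ is above two of them. Hence $v_i(x)$ has weight at least
two. All vertices $w_i(x)$ have label $0$ and weight at least one. Moreover,
\begin{equation}\label{eq:w}
w_i(x)=w_{i'}(x')\quad\text{implies}\quad v_i(x)=v_{i'}(x'),
\end{equation}
since $v_i(x)$ is the lowest vertex above both $w_i(x)$ and $z_0$. The sets
$T_i$ are disjoint. So each vertex $v_i(x)\in T_i$, together with one
corresponding vertex $w_i(x)$, contributes a further weight of at least three,
and no vertex is counted twice. An index $i$ with $|T_i|\geq3$ thus
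contributes at least nine.

Now let $|T_i|\leq2$. By \eqref{eq:force}, $v_i(x)\preceq v_i(b_j)$ for all
$x\in B_j$. Consecutive sets among $B_1,\ldots,B_q$ intersect, so the
comparability graph of $T_i$ is connected. Hence $T_i$ has a highest vertex
$v_i^*$. It is above all of $V^*$, and therefore above $b_0$. Using
\eqref{eq:force} for $j=0$, we obtain
\[
v_i(u_1)\preceq v_i(b_0)\preceq v_i^*.
\]
These vertices have labels $\tau_i,0,\tau_i$. So $|T_i|=2$, and $i$
contributes at least six.

We count $w_i(b_0)$ as a seventh unit. By \eqref{eq:w}, it differs from all
$w_{i'}(x)$ with $x\in V^*$, because $v_i(b_0)$ has label $0$. Suppose that it
equals $w_{i'}(b_0)$, where also $|T_{i'}|\leq2$. Then $v_i^*$ is above
$z_{i'}$, $z_0$ and all of $V^*$, so $v_{i'}^*\preceq v_i^*$. By symmetry
$v_i^*=v_{i'}^*$, and so $i=i'$. Thus every index contributes at least seven,
as required.

\smallskip
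\emph{Step 3: small restrictions are level-$k$ representable.} For large $k$
we have $q(q-3)>k^2/1000$. So a set of at most $k^2/1000$ points has at most
$q$ points in some $C_j$ with $2\leq j\leq q-2$. It therefore suffices to
represent $\delta|_{X'}$ for $X'=(X-C_j)\cup D$, where $D$ is a subsequence of
this $C_j$ of length $q$. Put
\[
L=D\cup\bigcup_{1\leq l<j}(B_l\cup C_l),\qquad
R=\bigcup_{j<l\leq q}(B_l\cup C_l).
\]
These two sets partition $V\cap X'$. Let $\mathcal D$ consist of the
singletons of $X'$ and the following labelled sets.
\begin{enumerate}
\item[(a)] The marked sets that avoid $C_j$, with their symbols.
\item[(b)] The sets $B_j\cup D'$ and $D'+a_{j-1}$, for each non-empty final
segment $D'$ of $D$. Both have the label $\delta(c,a_j)$, where $c$ is the
first element of $D'$.
\item[(c)] The sets $Q\cup Z_i$, labelled $0$, and $(Q\cup Z_i)+z_0$, labelled
$\tau_i$, for $Q\in\{L,R\}$ and $1\leq i\leq g$.
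\item[(d)] The sets $L$, $R$, $L+z_0$, $R+z_0$ and $X'$, labelled $0$.
\end{enumerate}
Each of $L$ and $R$ meets a set in (a) in a set in (a) or in at most one
element. They meet $B_j\cup D'$ in $D'+a_{j-1}$ and $\{a_j\}$, respectively.
It follows that $\mathcal D$ is closed under non-empty intersections.

If $Y\subseteq X'$ lies in a marked set, then the smallest member of
$\mathcal D$ containing it is of type (a) or (b) and has label $\delta(Y)$.
Otherwise that member is of type (c) or (d). As $|Y|\leq3$, it is
$(Q\cup Z_i)+z_0$ with $i\geq1$ exactly if $Y=\{z_0,z_i,x\}$ for some
$x\in Q$. So the Hasse diagram $N'$ of $\mathcal D$ represents $\delta|_{X'}$.

Each set in (a) and (b) has two children, and there are $\mu-m+2q$ such sets.
The children of $Q\cup Z_i$ are $Q\cup Z_{i-1}$ and $Z_i$. Those of
$(Q\cup Z_i)+z_0$ are $(Q\cup Z_{i-1})+z_0$, $Q\cup Z_i$ and $Z_i+z_0$. So the
sets in (c) have total weight $6g$. The sets in (d) have $j$, $q-j$, $2$, $2$
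and $4$ children, respectively, and so have total weight $q+3$. Since
$|X'|=n-m+q$, equations \eqref{eq:r} and \eqref{eq:mu} give
\[
r(N')=14g+2q+1\leq\tfrac{14}{15}k+\tfrac{2}{31}k+29,
\]
which is at most $k$ for large $k$.
\end{proof}

\subsection{Minimizing the level}
Our last result uses the theorem of Zuckerman \cite{Z07} that, for every
$\varepsilon>0$, it is NP-hard to approximate the chromatic number of a graph
with $\nu$ vertices within a factor of $\nu^{1-\varepsilon}$.

\begin{theorem}\label{thm:hard}
It is NP-hard to compute the least $k$ for which a given symbolic
3-dissimilarity is level-$k$ representable, even if $|M|=2$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a connected graph with $E\neq\emptyset$ and chromatic number
$\chi$. Let $V'=\{x':x\in V\}$ be a copy of $V$, and put
$X=V\cup V'\cup E\cup\{z_1,z_2\}$. The \emph{cells} are the sets $\{x,x'\}$
for $x\in V$ and $\{x,y,e\}$ for $e=xy\in E$. Put $\delta(Y)=1$ if $Y$ lies in
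a cell or $Y=\{z_1,z_2,a\}$ with $a\in V\cup V'$, and $\delta(Y)=0$ otherwise.
Let $\lambda$ be the least level of a representation. It suffices to prove
that
\[
\chi\leq\lambda-2|E|+1\leq4\chi.
\]

For the upper bound, take a proper colouring with $\chi$ colours. Let
$\mathcal D$ consist of $X$, the singletons, the cells, $\{z_1,z_2\}$, and the
sets $I\cup I'\cup U$, where $I$ is a colour class, $I'$ is its copy and
$U\subseteq\{z_1,z_2\}$. This family is closed under non-empty intersections.
Give the label $1$ to the cells and to the sets $I\cup I'\cup\{z_1,z_2\}$, and
$0$ to all other sets. The Hasse diagram represents $\delta$. In the first sum
of \eqref{eq:r}, the elements of $V$ contribute $2|E|$, each $I\cup I'$
contributes $1$, each $z_i$ contributes $\chi$, and $\{z_1,z_2\}$ contributes
$\chi-1$. Hence $\lambda\leq2|E|+4\chi-1$.

Next we note that $\delta$ is prime. Let $A$ be a module with $|A|\geq2$. If
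$A$ contains some $x\in V$, then it contains $x'$, and hence every cell
containing $x$. So it contains $V\cup V'\cup E$. As
$\delta(z_1,z_2,x)\neq\delta(z_1,z_2,e)$ for $e\in E$, we get $A=X$. If $A$
avoids $V$, then $A=\{z_1,z_2\}$, since any other pair outside $V$ is
distinguished by an element of $V$. But $\delta(z_1,z_2,x)\neq\delta(z_1,x)$
for $x\in V$, so this set is not a module. By Lemma~\ref{lem:prime}, $\delta$
has a representation $N$ with $r(N)\leq\lambda$.

For a vertex set $H$, let $\iota(H)$ be its contribution to the first sum of
\eqref{eq:r}. Consider the pairwise disjoint sets
\[
H_a=\{v:\F(v)=\{a\}\},\quad D_Q=\{v:\F(v)\subseteq Q,\ |\F(v)|\geq2\},\quad
\Omega=\{v:z_1\in\F(v)\},
\]
where $a\in V\cup V'\cup E$ and $Q$ is a cell. If $a,b\in Q$ are distinct,
then any further leaf $c$ below $\lca(a,b)$ satisfies $\delta(a,b,c)=1$ and so
lies in $Q$. Hence $\lca(a,b)\in D_Q$, and some arc leads from $D_Q$ to $H_a$.
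Every vertex of $H_a-a$ has a child in $H_a$, so $\iota(H_a)$ is at least the
number of arcs entering $H_a$, minus one. Thus $\sum_a\iota(H_a)\geq2|E|$.

Call an edge $e=xy$ with cell $Q$ \emph{tight} if $\iota(D_Q)=0$, exactly one
arc leads from $D_Q$ to $H_x$, exactly one leads from $D_Q$ to $H_y$, and
exactly one arc enters $H_e$. Every other edge adds at least one to the count.
So if $\beta$ edges are not tight, then
\[
\lambda\geq2|E|+\beta+\iota(\Omega).
\]

Let $e=xy$ be tight. All vertices of $D_Q$ have indegree one, so the ancestors
of $x$ in $D_Q$ form a path, and so do those of $e$. Both paths contain
$\lca(x,e)$, so they have the same highest vertex $w$. The first also contains
$\lca(x,y)$. A vertex of $\Omega$ can reach either path only through $w$. It
is therefore above $e$ if and only if it is above both $x$ and $y$. Put
$v_a=\lca(z_1,z_2,a)$. If $v_x\preceq v_y$, then it follows that
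$v_e\preceq v_y\preceq v_e$. This is impossible, since $v_e$ and $v_y$ have
different labels. By symmetry, $v_x$ and $v_y$ are incomparable.

Choosing one child in $\Omega$ for each vertex of $\Omega-z_1$ gives a tree
directed towards $z_1$ with at most $\iota(\Omega)+1$ sources. So $\Omega$ is
covered by that many directed paths. Colour each $x\in V$ by a path containing
$v_x$, and then give a new colour to one end of each edge that is not tight.
This colouring is proper. Hence
$\chi\leq\iota(\Omega)+1+\beta\leq\lambda-2|E|+1$.
\end{proof}

\section{Conclusion}\label{sec:concl}

At every level, representability of an orthology relation is a local property
and can be decided efficiently. For symbolic 3-dissimilarities, the subsets
that have to be inspected at level $k$ have size $\Theta(k^2)$, and for fixed
$k$ a representation can be found in time linear in the input.

Some questions remain. The map in Theorem~\ref{thm:lower} uses a number of
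symbols that grows with $k$, and we do not know whether quadratically many
points are needed for two symbols. The exact number of points for $k=2$ is
also open. Finally, one may measure the level by the number of hybrid vertices
of unrestricted indegree in a block, as in \cite{LSWH25}. The number of sides
is then unbounded, so our arguments do not apply to that notion.

\begin{thebibliography}{99}

\bibitem{BD98} S.~B\"ocker and A.~W.~M. Dress.
Recovering symbolically dated, rooted trees from symbolic ultrametrics.
\emph{Adv. Math.}, 138:105--125, 1998.

\bibitem{BS07} M.~Bordewich and C.~Semple.
Computing the hybridization number of two phylogenetic trees is
fixed-parameter tractable.
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 4:458--466, 2007.

\bibitem{BHLM09} B.-M. Bui-Xuan, M.~Habib, V.~Limouzy, and F.~de~Montgolfier.
Algorithmic aspects of a general modular decomposition theory.
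arXiv:cs/0611019.

\bibitem{ER90} A.~Ehrenfeucht and G.~Rozenberg.
Primitivity is hereditary for 2-structures.
\emph{Theoret. Comput. Sci.}, 70:343--358, 1990.

\bibitem{HHHMSW13} M.~Hellmuth, M.~Hernandez-Rosales, K.~T. Huber, V.~Moulton,
P.~F. Stadler, and N.~Wieseke.
Orthology relations, symbolic ultrametrics, and cographs.
\emph{J. Math. Biol.}, 66:399--420, 2013.

\bibitem{HeS22} M.~Hellmuth and G.~E. Scholz.
From modular decomposition trees to level-1 networks: pseudo-cographs,
polar-cats and prime polar-cats. arXiv:2112.05537.

\bibitem{HeS24} M.~Hellmuth and G.~E. Scholz.
Resolving prime modules: the structure of pseudo-cographs and galled-tree
explainable graphs. arXiv:2211.16854.

\bibitem{HMS17} K.~T. Huber, V.~Moulton, and G.~E. Scholz.
Three-way symbolic tree-maps and ultrametrics. arXiv:1707.08010.

\bibitem{HS18} K.~T. Huber and G.~E. Scholz.
Beyond representing orthology relations by trees.
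\emph{Algorithmica}, 80:73--103, 2018. arXiv:1603.04632.

\bibitem{LSH24} A.~Lindeberg, G.~E. Scholz, and M.~Hellmuth.
Network representation and modular decomposition of combinatorial structures:
a galled-tree perspective. arXiv:2406.18713.

\bibitem{LSWH25} A.~Lindeberg, G.~E. Scholz, N.~Wieseke, and M.~Hellmuth.
Orthology and near-cographs in the context of phylogenetic networks.
arXiv:2502.08746.

\bibitem{P72} M.~Pouzet.
Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 274:1677--1680, 1972.

\bibitem{vIK09} L.~van Iersel, J.~Keijsper, S.~Kelk, L.~Stougie, F.~Hagen, and
T.~Boekhout. Constructing level-2 phylogenetic networks from triplets.
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 6:667--681, 2009.

\bibitem{vIL13} L.~van Iersel and S.~Linz.
A quadratic kernel for computing the hybridization number of multiple trees.
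arXiv:1203.4067.

\bibitem{Z07} D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic
Number. \emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
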